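\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact timelike entanglement and critical backreaction for quantum BTZ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the geodesic problem that defines holographic timelike entanglement entropy (tEE) for static quantum BTZ black holes on a Karch-Randall brane, and determine its real-time continuation for every mass and backreaction. For non-negative mass the tEE is analytic at all times and grows with a complex slope, and the real part of the slab central charge always exceeds its classical value. For each negative mass there is exactly one critical backreaction. Above it the tEE grows linearly, at it the tEE has a branch point of exponent $3/2$, and below it the tEE has exact revivals, whose period we give in closed form.
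\end{abstract}
\maketitle

\section{Introduction and motivation}

Braneworld holography provides black holes that include the backreaction of quantum fields to all orders \cite{EFK,Primer}. The best known example is the quantum BTZ (qBTZ) solution \cite{EFW} on a Karch-Randall brane \cite{KR}. For positive mass it deforms the BTZ black hole. For negative mass it hides a conical defect behind a horizon. In both cases the backreaction creates a curvature singularity.

Timelike entanglement entropy (tEE) is a natural probe of such a geometry. It is defined by continuing entanglement entropy to a timelike interval \cite{Doi1,Doi2}, and it is computed in the bulk by complex extremal surfaces \cite{HOS1}. Rules for selecting the surface are discussed in \cite{HOS2,NR1,NR2,Guo}. Late-time linear growth has been traced to complex critical surfaces for strips in a black brane \cite{HOS1,HOS2}, and to real ones in the piecewise prescription \cite{LY}. A singular three-dimensional black hole with elementary geodesics was treated in \cite{AT}, whose definition of tEE we follow.

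The tEE of qBTZ was first studied by Roychowdhury \cite{R}, who evaluated the integrals numerically for geodesics with a real turning point. That work reports a phase transition at a backreaction that depends on the turning point, a negligible imaginary part, and a falling central charge. Real qBTZ geodesics with angular momentum were later surveyed in \cite{Lasso}.

The radial problem is the same as in Schwarzschild-$AdS_4$, so work on heavy correlators is also relevant. The need for complex geodesics, and the relation of complex critical points to quasinormal frequencies, go back to \cite{FHKS,FL1,FL2}. Hypergeometric formulas for equal-time probes appear in \cite{EM}. Folds of geodesic families in thermal correlators are also the subject of the recent preprint \cite{Folds}, with which we have not made a detailed comparison.

A complex critical point only supplies a candidate late-time slope. One must still decide whether the geodesic that starts from a short interval reaches that point, and whether it meets a singularity on the way. Here we settle this for the whole static family. We show that the geodesics of \cite{R} join opposite boundaries, and that the single-boundary tEE has no transition for mass $M\geq0$. For $M<0$ it has exactly one, between periodic behavior and linear growth (Result 1). We also prove that for $M\geq 0$ backreaction raises the real part of the slab central charge (Result 2).

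As in \cite{R}, the entropy functional is the geodesic length on the brane. Higher-curvature and bulk-entropy terms are not included. All statements concern the analytic continuation from short intervals.

Section \ref{S2} gives the exact solution, and Section \ref{S3} checks it against classical BTZ. The two results are stated and proved in Section \ref{S4}. We conclude in Section \ref{S5}.

\section{General algorithm and exact solution}
\label{S2}

In units $l_3=1$ the qBTZ metric is \cite{EFW}
\begin{align}
ds^2&=-f\,dt^2+\frac{dr^2}{f}+r^2d\phi^2,\nonumber\\
f&=r^2-a-\frac br,\quad a=8\mathcal G_3M,\quad b=\nu F(M).
\end{align}
Here $\nu$ measures the backreaction and $F(M)>0$. We allow any real $a$ and any $b>0$. In the variables of \cite{R}, $a=r_+^2-\gamma$ and $b=\gamma r_+$, where $r_+$ is the horizon radius. We write
\begin{align}
c=\frac{3}{2\mathcal G_3},\quad \beta=\frac{4\pi}{f'(r_+)},\quad
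u_0=3\Big(\frac b2\Big)^{2/3}.
\end{align}

A Euclidean geodesic at fixed $\phi$ with conserved momentum $p>0$ turns at $f(r_c)=p^2$. Its time extent, and its length up to a cutoff $r_b$, are
\begin{align}
\label{eucl}
\tau=\int_{r_c}^\infty\frac{2p\,dr}{f\sqrt{f-p^2}},\qquad
\mathcal A=\int_{r_c}^{r_b}\frac{2\,dr}{\sqrt{f-p^2}}.
\end{align}
One has $\tau\to0$ as $p\to\infty$ and $\tau\to\beta/2$ as $p\to0$. Let $\ell$ be the limit of $\mathcal A-2\log 2r_b$ as $r_b\to\infty$. The combination $\mathcal A-p\tau=2\int\sqrt{f-p^2}\,dr/f$ has $p$-derivative $-\tau$, so $d\ell=p\,d\tau$. The tEE is
\begin{align}
S(T)=\frac c6\big(2\log2r_b+\ell\big),\quad \tau=iT,\quad E=ip,
\end{align}
where we rotate $\tau$ at small $|\tau|$ and then continue along real $T>0$.

The length depends on $a$ and $E$ only through
\begin{align}
u=E^2-a=\frac{b}{r_c}-r_c^2 .
\end{align}
Indeed $g=r^2-b/r$ maps $r>0$ onto the real line with $g'>0$, and
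\begin{align}
\label{abel}
\mathcal A=2\int_{-u}^{g(r_b)}\frac{r'(g)\,dg}{\sqrt{g+u}} .
\end{align}
This also shows that $\ell(u)$ is real-analytic for all real $u$.

Lagrange inversion of $r^2=g+b/r$ at large $g$ gives
\begin{align}
r'(g)=\frac12\sum_{n\geq0}\frac{(-b)^n}{n!}
\frac{\Gamma(\frac{3n+1}2)}{\Gamma(\frac{n+1}2)}\,g^{-\frac{3n+1}{2}} .
\end{align}
Each term with $n\geq1$ makes \eqref{abel} a beta integral. Using the duplication and triplication formulas, we find at large negative $u$
\begin{align}
\label{series}
\ell&=-\log(-u)+\frac23\sum_{n\geq1}\frac{d_n}{n z^n},\quad
z=-\Big(\frac{-u}{u_0}\Big)^{3/2},\\
d_n&=\alpha\,\frac{\Gamma(\frac n2+\frac13)\Gamma(\frac n2+\frac23)}{\Gamma(\frac n2+\frac12)^2},
\qquad \alpha=\frac{\sqrt3}2 .
\end{align}
In particular $d_0=1$ and $d_1=\pi/(2\sqrt3)$.

The $d_n$ are the moments of a probability measure on $[0,1]$,
\begin{align}
\label{mu}
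d\mu&=\big[\alpha\,\delta(x-1)+\rho(x)\big]dx,\nonumber\\
\rho(x)&=\frac{\alpha}{18}\,x^{-1/3}\,{}_2F_1\big(\tfrac56,\tfrac56;2;1-x^2\big).
\end{align}
To verify this, integrate the hypergeometric series term by term in the variable $x^2$. The result is $\int x^nd\mu=\alpha\,{}_2F_1(-\frac16,-\frac16;\frac n2+\frac13;1)$, which equals $d_n$ by Gauss's theorem. Summing \eqref{series}, we obtain
\begin{align}
\label{ell}
\ell&=-\log u_0-\frac23\int\log(x-z)\,d\mu(x),\\
\label{Phi}
\Phi&\equiv-u\,\ell'(u)=\int\frac{z\,d\mu(x)}{z-x},\\
\label{T}
dT&=\frac{d\ell}{E},\qquad T=2\int_E^\infty\frac{\Phi\,dE'}{E'^2-a}.
\end{align}

Equations \eqref{ell}-\eqref{T} give the tEE in parametric form, to all orders in $\nu$. For $\im u\geq 0$ we have $z=-i(u/u_0)^{3/2}$. We call the curve $u(T)$, $T>0$, the \textit{orbit}. Since $T\simeq2/E$ is a local coordinate at $E=\infty$, its initial segment is unambiguous.

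\section{Classical BTZ revisited}
\label{S3}

For $b=0$ we have $\Phi=1$ and $\ell=i\pi-\log u$. With $\chi=\sqrt a\,T/2$, equation \eqref{T} gives $E=E_0\equiv\sqrt a\coth\chi$, and
\begin{align}
S_0=\frac c3\log\Big(\frac{2r_b}{\sqrt a}\sinh\chi\Big)+\frac{i\pi c}{6},
\end{align}
in agreement with \cite{Doi2,AT}.

At first order in $b$, \eqref{series} adds $\frac{i\pi}{2}b\,u^{-3/2}$ to $\ell(u)$. Linearizing $d\ell/dT=\sqrt{a+u}$ at fixed $T$ gives
\begin{align}
\frac{d}{d\chi}(\delta\ell\,\tanh\chi)=\frac{i\pi b}{2a^{3/2}}\frac{\sinh^3\chi}{\cosh^2\chi},
\end{align}
so that
\begin{align}
\label{first}
S=S_0+\frac{i\pi c\,b}{12\,a^{3/2}}\frac{(\cosh\chi-1)^2}{\sinh\chi}+\mathcal O(b^2).
\end{align}
The leading quantum correction is purely imaginary. For $a>0$ it grows exponentially, so perturbation theory cannot describe late times.

At small $T$ and arbitrary $b$, inverting \eqref{T} gives
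\begin{align}
\label{short}
E=\frac2T+\frac{aT}{6}+\frac{3\pi i\,b}{64}T^2+\mathcal O(T^3).
\end{align}
For every $a$ and $b$, the orbit therefore starts at
\begin{align}
\label{start}
\im z\to-\infty,\qquad \re z\to\frac{\sqrt3\,\pi}{8}\in\Big(\frac35,1\Big).
\end{align}

\section{Quantum BTZ and tEE}
\label{S4}

We first need the analytic structure of $\ell$. By standard properties of ${}_2F_1$, the function $\rho(z)$ is holomorphic for $\re z>0$, positive for $z>0$, and $\mathcal O(z^{-2}\log z)$ at infinity. Moreover $z^{1/3}\rho$ is continuous up to the imaginary axis. Put $\eta=X+iY=-\log(z-1)$. For $\re z>0$,
\begin{align}
\label{local}
\frac\Phi z&=\frac{\alpha}{z-1}+\rho(z)(\log z+\eta)+Q(z),\nonumber\\
Q(z)&=\int_0^1\frac{\rho(x)-\rho(z)}{z-x}\,dx,
\end{align}
with $Q$ holomorphic. Each turn $Y\to Y+2\pi$ adds $2\pi i\,z\rho(z)$ to $\Phi$.

\textit{The Euclidean sheet.} The real function $\ell(u)$ extends to a holomorphic function $\ell_E$ on the $u$-plane cut along the rays $\arg u=\pm\pi/3$, $|u|\geq u_0$. For $|\arg u|>\pi/3$ it is given by \eqref{ell}. The sector $0<\arg u<\pi/3$ is reached by crossing $0<z<1$ from above, so there $\Phi$ equals \eqref{Phi} minus $2\pi i\,z\rho$.

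We claim that $\ell_E'$ has exactly one zero $u_1$, which is simple and positive. First, $\ell_E'(0)>0$, because $\rho\geq\frac{\alpha}{18}x^{-1/3}$ makes $\Phi$ at least a constant times $|z|^{2/3}$ as $z\to0^-$. The integral $\int d\mu/(z-x)$ has no zeros off $[0,1]$, and its boundary values on $(0,1)$ are not real. It remains to count the zeros in $|\arg u|<\pi/3$.

Follow the edge $\arg u=\pi/3$ of this sector outward. On $0<z<1$ we have $\im\Phi<0$, and $\arg\Phi$ runs from $-2\pi/3$ to $-\pi$. Passing below the pole at $z=1$ takes it to $-2\pi$. For $z>1$, $\Phi$ stays in the fourth quadrant and tends to $1$. On a large arc back to the real axis, $\Phi\simeq1$ and $\arg u$ falls by $\pi/3$. Thus $\arg\ell_E'=\arg(-\Phi/u)$ changes by $-\pi$. The conjugate half of this clockwise contour contributes the same amount. Hence there is exactly one zero, and it is real by symmetry.

On the bank $\arg u=\pi/3+0$, equation \eqref{ell} gives $\im\ell_E=2\pi/3$. On the opposite bank $\im\ell_E$ increases outward, since $\im\Phi<0$, and tends to $-\pi/3$. There $\im\ell_E<-\pi/3$.

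\textit{Real geodesics.} The geodesics used in \cite{R} have $0<r_c<r_+$ and real $E$. They form the half-line $u>-a$ of the Euclidean sheet. On it $\ell$ and $dT$ are real, and $T=-i\beta/2$ at $E=0$. Hence $\im T=-\beta/2$ throughout. These are the two-sided geodesics of \cite{FHKS,HM}, an identification made for BTZ in \cite{AT}. Their length is exactly real, which accounts for the negligible imaginary parts in \cite{R}.

The threshold $\gamma=r_c^3/r_+$ proposed there is the point $u=0$. It is a regular point even of this family, because $dT/dE=2\ell_E'(0)>0$. The family folds only at $u=u_1$.

\textit{The Lorentzian sheet.} The rotation $\tau\to iT$ takes place at large $|u|$ and passes through the cut. By Schwarz reflection in the bank where $\im\ell_E=2\pi/3$, it leads to
\begin{align}
\label{lor}
\ell_L(u)=\ell_E(e^{-2\pi i/3}u)+\frac{4\pi i}3 .
\end{align}
This function has cuts along $\arg u=\pi/3$ and $\arg u=\pi$. Its only critical point is $u_f=e^{2\pi i/3}u_1$. On the positive $u$-axis $z=-iy$ with $y>0$, and
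\begin{align}
\label{axis}
\Phi=\int\frac{d\mu(x)}{1-ix/y},\qquad \re\Phi>0,\quad\im\Phi>0 .
\end{align}
Both $\re\ell_L$ and $\im\ell_L$ therefore decrease along that axis. Table \ref{tab} collects the values of $\im\ell_L$ that follow.

\begin{table}[h]
\centering
\begin{tabular}{lc}
\hline\hline
Locus & $\im\ell_L$\\
\hline
line $e^{2\pi i/3}\mathbb R$ & $4\pi/3$\\
positive axis & between $\pi$ and $4\pi/3$\\
bank $\arg u=\pi/3-0$ & $2\pi/3$\\
bank $\arg u=\pi/3+0$ & $>5\pi/3$\\
bank $\arg u=\pi-0$ & $<\pi$\\
bank $\arg u=-\pi+0$ & $2\pi$\\
\hline\hline
\end{tabular}
\caption{Imaginary part of the length on the Lorentzian sheet.}
\label{tab}
\end{table}

Let $W$ be the wedge $0<\arg u<2\pi/3$, that is, $\re z>0$. In $W$ the root $E=\sqrt{a+u}$ lies in the open first quadrant, so both $\re\ell$ and $\im\ell$ increase with real $T$. We divide the universal cover of $W\setminus\{z=1\}$ into sheets $W_n$, with $2\pi n<Y<2\pi(n+1)$. Then $W_{-1}$ is part of the Euclidean sheet and $W_0$ is part of the Lorentzian sheet. By $\partial W_n$ we mean the two edges of the wedge. By \eqref{start}, the orbit starts in $W_0$.

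\subsection{Regularity and phase transition}

\textbf{Result 1.} \textit{There is a pure number $k\in(0,\frac32)$ such that the following holds with $a_c=-ku_0$.}

\textit{(i) For $a>a_c$, and hence for all $M\geq0$, $S(T)$ is analytic for all $T>0$. Its real and imaginary parts increase strictly, and as $T\to\infty$}
\begin{align}
\label{late}
S&=\frac c6E_*T+\text{const}+\mathcal O\big(e^{-\sqrt3\,T\re E_*}\big),\nonumber\\
E_*&=\sqrt{a+e^{i\pi/3}u_0}\,.
\end{align}

\textit{(ii) For $a=a_c$, $S(T)$ is analytic up to a finite time $T_c$, where it has a branch point $(T_c-T)^{3/2}$.}

\textit{(iii) For $a<a_c$, $S(T)$ is analytic on $0<T<P$ and $\re S(P-T)=\re S(T)$. The function $dS/dT$ extends meromorphically along the real axis, with period}
\begin{align}
\label{period}
P=\frac{4\pi}{\sqrt{|a|}}\,
\frac{\cosh\big(\frac23\sinh^{-1}\epsilon\big)}{\sqrt{1+\epsilon^2}},\quad
\epsilon=\frac{3\sqrt3\,b}{2|a|^{3/2}} .
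\end{align}

The proof treats the orbit as a zero level curve of the harmonic function $h=\im T$. The three cases are decided by the sign of
\begin{align}
\label{hf}
h_f(a)=\im\int_{+\infty}^{u_f}\frac{\ell_L'(u)\,du}{\sqrt{a+u}},
\end{align}
where the path lies in $W_0$.

\textit{Step 1: boundary values.} Follow $\partial W_0$ from $u=+\infty$ to $0$, and then outward along $\arg u=2\pi/3$. By \eqref{axis}, $h$ rises from zero while $E$ is real, and falls while $E$ is imaginary. On the second edge $d\ell$ is real and changes from positive to negative at $u_f$, while $\im E^{-1}<0$. So $h$ falls up to $u_f$ and rises afterwards.

If $h_f>0$, it follows that $h>0$ on all of $\partial W_0$. If $h_f\leq0$, then $h$ has a first zero $u_e$, at or before $u_f$. On the bank $Y=0$ we always have $h<0$, because there $\Phi>0$ and
\begin{align}
\label{Tz}
T=\frac23\int_z^\infty\frac{\Phi\,dz'}{z'E}.
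\end{align}

\textit{Step 2: if $h_f\leq0$, the orbit runs inside $W_0$ to $u_e$.} The wedge lies to the right of the boundary path, and $h$ is falling at $u_e$. By conformality, the curve $h=0$ enters $W_0$ from $u_e$ in the direction of decreasing $T$. If $u_e=u_f$, then $T$ is locally two-to-one, and such a curve again exists.

Along this curve $\re\ell$ and $\im\ell$ decrease. It therefore avoids $z=1$, where $\re\ell\to+\infty$. By Table \ref{tab} it avoids the second edge, the bank $\arg u=\pi/3+0$, and infinity between them. By Step 1 it avoids the first edge and the other bank. On the rest of $W_0$, $T$ is bounded and has no critical points. The curve must end at infinity in $0\leq\arg u\leq\pi/3$, where $T=0$. It is the orbit.

\textit{Step 3: $h_f$ has exactly one zero.} In Section \ref{cc} we show, independently of the present argument, that for $a\geq0$ the orbit stays in $\re z\geq1/2$. Step 2 then gives $h_f(0)>0$.

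Now take $a=-m^2$ with $m^2=3u_0/2$. From \eqref{axis}, $\im\Phi\leq d_1/y$, and $\re\Phi\geq1/2$ for $u\geq u_0$. Hence
\begin{align}
h(u_0)&\leq\int_{m^2}^\infty\frac{d_1u_0^{3/2}\,du}{u^{5/2}\sqrt{u-m^2}}
-\int_{u_0}^{m^2}\frac{du}{2u\sqrt{m^2-u}}\nonumber\\
&=\frac1m\Big[\frac{4\sqrt2\,\pi}{27}-\frac12\log(2+\sqrt3)\Big]<0,
\end{align}
the two numbers being $0.6582\ldots$ and $0.6584\ldots$. Thus $h_f(-3u_0/2)<0$, and by continuity $h_f$ has a zero $a_c\in(-3u_0/2,0)$.

By Step 2, the orbit $u_c(T)$ for $a=a_c$ reaches $u_f$ at a finite time $T_c$. Using this orbit as the path in \eqref{hf}, we obtain for every real $a$
\begin{align}
h_f(a)=\im\int_0^{T_c}\sqrt{\frac{a_c+u_c(T)}{a+u_c(T)}}\;dT .
\end{align}
Since $\im u_c>0$, the imaginary part of the integrand has the sign of $a-a_c$. So does $h_f(a)$. The zero is therefore unique, and by scaling $k=-a_c/u_0$ is independent of $b$.

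At $u_f$ the function $T-T_c$ has a double zero and $E\neq0$. Hence $E-E(T_c)\propto(T_c-T)^{1/2}$ at leading order, which proves (ii).

\textit{Step 4: for $a>a_c$, $h$ increases from sheet to sheet.} Let $T_n$ and $h_n$ denote $T$ and $h$ on $W_n$. By \eqref{local},
\begin{align}
\label{omega}
T_n=T_0+n\,\omega,\quad
\omega=\frac{4\pi i}3\Big[\frac{\alpha}{E_*}+\int_z^1\frac{\rho\,dz'}{E}\Big].
\end{align}
The function $\omega$ is holomorphic in $W$. It is continuous on the closure, including infinity.

On $\partial W$ we have $h_0>0$ by Step 1. We also have $h_{-1}<0$ there. On the positive axis, $-h_{-1}$ equals $\beta/2$ if $E$ is real, and equals the positive integral $\tau$ of \eqref{eucl} if $E$ is imaginary. On the other edge, $\Phi$ and $1/E$ in \eqref{Tz} both lie in the fourth quadrant.

Thus $\im\omega=h_0-h_{-1}$ is positive on $\partial W$, and it tends to $\beta/2$ at infinity. By the minimum principle it has a positive lower bound in $W$. In particular, $h>0$ on $\partial W_n$ for all $n\geq0$.

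\textit{Step 5: for $a>a_c$, $h>0$ at every critical point of $\ell$ with $Y\geq0$.} We let the sheet number vary continuously. Fix $N$, and let $K$ be the set of pairs $(u,n)\in\overline{W_0}\times[0,N]$ with
\begin{align}
\label{crit}
\ell_L'(u)-2\pi i\,n\,\frac{z\rho(z)}{u}=0 .
\end{align}
For integer $n$ these are the critical points on $W_n$. The first term dominates near $z=1$ and near infinity. There are no solutions on $z>1$, where $\re\Phi>0$ for every real $n$. So $K$ is compact, and $H=h_0+n\im\omega$ attains a minimum on it.

Suppose that at this minimum $u$ lies in the interior. There $\ell_L'\neq0$, so $n>0$, and \eqref{crit} defines $n$ locally as a non-constant holomorphic function of $u$. Hence $K$ contains an arc from this point along which $n$ decreases. On that arc $dT_0+n\,d\omega=0$, so
\begin{align}
dH=\im\omega\;dn<0 .
\end{align}
This is a contradiction. The minimum lies on $\partial W$, where $H>0$ by Step 4.

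\textit{Step 6: proof of (i).} The orbit has $h=0$. By Steps 1, 4 and 5 it cannot meet the bank $Y=0$, an edge of any $W_n$, or a critical point. It stays in $W$, which gives the monotonicity. It cannot run to $u=\infty$ on any sheet, since $\re\ell\to-\infty$ there.

On $W_n$ the orbit obeys $h_0=-n\im\omega$. The function $h_0$ is bounded outside a neighborhood of $z=1$. Inside it, $h_0=X\im(\sqrt3E_*)^{-1}+\mathcal O(1)$. Therefore $n\leq C(1+\max(X,0))$ for a constant $C$.

After its initial segment, the part of the orbit with $X$ bounded above thus lies in a compact subset of the cover, where $T$ is bounded and the flow is regular. The orbit must leave every such set for good. So $X\to\infty$ with $Y=\mathcal O(X)$.

Near $z=1$ the function $T-\omega\eta/2\pi i$ is single-valued and bounded. With $\omega(1)=2\pi i/(\sqrt3E_*)$ this gives
\begin{align}
\eta=\sqrt3\,E_*T+\mathcal O(1).
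\end{align}
Hence $T\to\infty$ and $E-E_*=\mathcal O(e^{-X})$. Integrating $d\ell=E\,dT$ yields \eqref{late}.

\textit{Step 7: proof of (iii).} Now $h_f<0$, and the orbit leaves $W_0$ at $u_e\neq u_f$. On the rest of the Lorentzian sheet $\im E>0$, so $\im\ell$ keeps increasing.

The orbit cannot return to $\partial W_0$. While it is in $-\pi/3<\arg u<0$ we have $\re E<0$, so $\re\ell$ and $\im\ell$ move in opposite senses, whereas along the positive axis they move in the same sense. Once it has crossed the line $e^{2\pi i/3}\mathbb R$ it has $\im\ell>4\pi/3$. By Table \ref{tab}, this excludes $\partial W_0$, the bank $\arg u=\pi-0$, and infinity between them.

The orbit also avoids $u=-u_0$, where $|h|\to\infty$. It avoids infinity in the lower half-plane, where $T$ tends to
\begin{align}
T_\infty=2\int_{-\infty}^\infty\frac{\Phi\,dE}{E^2+|a|},\qquad\im T_\infty>0,
\end{align}
with $\Phi$ given by \eqref{axis}. Elsewhere $T$ is bounded and has no critical points. So the orbit reaches the bank $\arg u=-\pi+0$ at a finite time, which we call $P/2$.

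Along this bank $d\ell$ is real and $E$ is imaginary. Hence $\re T$ is constant on it, and $P=2\re T_\infty$. Schwarz reflection gives $E(P-T)=-\overline{E(T)}$. Since $p$ is real for real $\tau$, we also have $E(-T)=-\overline{E(T)}$. These two relations give the stated symmetry and periodicity.

Finally, put $E=\sqrt{|a|}\cot\theta$, so that $1/z=i\epsilon\sin^3\theta$. For $\epsilon<1$,
\begin{align}
2\re T_\infty&=\frac{4}{\sqrt{|a|}}\sum_{j\geq0}d_{2j}(-\epsilon^2)^j\int_0^\pi\sin^{6j}\theta\,d\theta\nonumber\\
&=\frac{4\pi}{\sqrt{|a|}}\,{}_2F_1\big(\tfrac16,\tfrac56;\tfrac12;-\epsilon^2\big).
\end{align}
Both sides are analytic for all $\epsilon>0$. The identity ${}_2F_1(q,1-q;\frac12;-\sinh^2v)=\cosh[(2q-1)v]/\cosh v$ turns this into \eqref{period}. This completes the proof of Result 1.

In summary, no amount of backreaction produces a transition when $M\geq0$. In this range $d\tau/dp=-2\ell_E'<0$, so there is also no second Euclidean geodesic at fixed $\phi$ whose continuation could compete. For $M>0$ and weak backreaction,
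\begin{align}
E_*=\sqrt a+\frac{3e^{i\pi/3}}{2\sqrt a}\Big(\frac{\nu F}2\Big)^{2/3}+\mathcal O(\nu^{4/3}).
\end{align}
The growing perturbation series that begins with \eqref{first} thus resums into a slope that is not analytic in $\nu$. The value $E_*^2$ equals $-f$ at a complex zero of $f'$, as one expects from \cite{FL1,FL2,HOS1}.

For each $M<0$, the transition occurs at
\begin{align}
\label{nuc}
\nu_c=\frac{2}{F(M)}\Big(\frac{8\mathcal G_3|M|}{3k}\Big)^{3/2}.
\end{align}
The tEE of a classical conical defect diverges at all multiples of $2\pi/\sqrt{|a|}$. For $0<\nu<\nu_c$ the odd divergences are removed, and the even ones survive at multiples of $P$. For $\nu>\nu_c$ all of them disappear.

\subsection{Central charge}
\label{cc}

The slab central charge used in \cite{R,NR1} is
\begin{align}
c_{slab}=T\,\partial_TS=\frac c6\,TE .
\end{align}
By \eqref{short} it tends to $c/3$ as $T\to0$, for every mass and backreaction. In \cite{R} the derivative was replaced by a difference quotient between geometries with different $\gamma$. Here we differentiate in a fixed geometry.

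\textbf{Result 2.} \textit{For $M\geq0$, $\nu>0$ and all $T>0$, we have $\im c_{slab}>0$ and}
\begin{align}
\label{cbound}
\re c_{slab}>\frac c3\,\chi\coth\chi\geq\frac c3 .
\end{align}
\textit{The middle expression is the classical value at the same $M$ and $\mathcal G_3$. By integration, $\re S>\re S_0$.}

For the proof, set $s=|z-1|$, $\delta=\arg(iz)$ and
\begin{align}
D=\frac{z-1}{z}\,\Phi,\qquad B=1+(z-1)\Big(1-\frac1D\Big).
\end{align}
Equation \eqref{T} can then be written in two ways,
\begin{align}
\label{flow}
\frac{d\eta}{dT}=\frac{3E}{2D},\qquad
\frac{dE}{dT}=-\frac u2+\frac{uB}{2z}.
\end{align}
Since $\arg u=2\delta/3$ and $a\geq0$, we have $0<\arg E\leq\delta/3$. We also have $\arg(u/z)=\pi/2-\delta/3$. We confine the orbit to two successive regions, and show that $\re(uB/z)>0$ in both.

\textit{First region.} Let $3/5\leq\re z\leq1$, $y=-\im z>0$ and $s\geq1/2$. The orbit starts here by \eqref{start}. In this region $y\geq3s/5\geq3/10$, and $D=\int\frac{z-1}{z-x}\,d\mu$.

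For real $x$, the integrand lies on a circle through $0$ and $1$ of radius $s/2y\leq5/6$. Its real part is therefore at least $-1/3$. Its imaginary part is $-(1-x)y/|z-x|^2$. Thus
\begin{align}
\re D\geq\alpha-\frac{1-\alpha}3,\qquad 0<-\im D\leq\frac{1-d_1}{y}.
\end{align}
This gives $\tan|\arg D|<0.114/y\leq0.38$. By the triple-angle formula, $\tan(3|\arg D|)<0.58/y<\tan\delta$. Hence
\begin{align}
0<-\arg D<\frac\delta3,\qquad
0<\psi\equiv\arg\frac{d\eta}{dT}<\frac{2\delta}3 .
\end{align}

So $X$ and $Y$ both increase, and the orbit cannot cross $\re z=1$, where $Y=\pi/2$. On $\re z=3/5$, concavity of the arctangent gives
\begin{align}
\psi<\frac23\arctan\frac3{5y}\leq\arctan\frac2{5y}=\frac\pi2-\arg(1-z).
\end{align}
There $dz/dT=(1-z)\,d\eta/dT$ has positive real part. The orbit can therefore leave only through $s=1/2$, with $\pi/2\leq Y\leq\pi-\arcsin\frac35<\frac52$.

Finally $B=D_1/D$, where $D_1=\int x\,\frac{z-1}{z-x}\,d\mu$. The same estimates put $D_1$ in the fourth quadrant. So $-\pi/2<\arg B<\delta/3$, and $\re(uB/z)>0$.

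\textit{Second region.} Let $Y\geq\pi/2$ and
\begin{align}
\label{R2}
s\leq\tfrac12\min\big(1,\,e^{-(Y-5/2)/\sqrt3}\big).
\end{align}
Here $|\arg z|\leq\pi/6$. The region covers infinitely many sheets, so we estimate $D$ from \eqref{local}.

Write $\rho(1-v)=\sum_j\rho_jv^j$, with $\rho_0=\alpha/18$. The hypergeometric equation for \eqref{mu} reads $(x\partial_x)^2[(1-x^2)\rho]=\rho/9$. Integrating it once gives
\begin{align}
\frac{d}{dv}&\big[v(2-v)\rho(1-v)\big]\nonumber\\
&=\frac1{1-v}\Big[2\rho_0+\frac19\int_0^v\frac{\rho(1-v')}{1-v'}\,dv'\Big].
\end{align}
By induction all $\rho_j$ are positive, and $\rho_1=\frac{37}{36}\rho_0$. Comparing Taylor coefficients shows that ${}_2F_1(\frac56,\frac56;2;q)\leq(1-q)^{-25/72}$ for $0\leq q<1$. Hence
\begin{align}
|\rho(z)|\leq\rho(\tfrac12)\leq2^{37/36}\rho_0<0.1 .
\end{align}

Positivity also gives $|Q(z)|\leq Q(\frac12)=\sum_{j\geq1}\rho_jq_j$, where $q_1=1$ and $q_j=1/j+q_{j-1}/2$. We have $q_2=1$ and $q_3=5/6$, and by induction $(j+1)q_j\leq10/3$. Since $\sum_j\rho_j/(j+1)=1-\alpha$,
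\begin{align}
|Q(z)|\leq\tfrac{10}3(1-\alpha-\rho_0)-\tfrac23\rho_1<0.26 .
\end{align}

The real part of $s(\log z+\eta)$ lies between $0$ and $\frac12\log3<0.55$. Its imaginary part is positive. By \eqref{R2} it is at most $sY\leq5/4$ for $Y\leq\pi$, and at most $s(Y+\pi/6)<1.27$ for $Y\geq\pi$. The modulus is thus below $1.39$, and
\begin{align}
\label{Dbound}
|D-\alpha|<0.1\times1.39+\tfrac12\times0.26<0.27 .
\end{align}

It follows that $|\arg D|<19^\circ$. Together with $0<\arg E\leq40^\circ$, this gives $|\psi|<59^\circ$. So $X$ increases and $dY/dX<\sqrt3$, which preserves \eqref{R2}. On $Y=\pi/2$ we have $\im D<0$, hence $\psi>0$. The orbit stays in the second region for all later times.

Equation \eqref{Dbound} also gives
\begin{align}
|B-1|<\frac12\Big(\frac1{\alpha-0.27}-1\Big)<0.34<\sin\frac\pi9 .
\end{align}
Thus $|\arg B|<\pi/9\leq\delta/3$, and again $\re(uB/z)>0$.

\textit{Comparison with BTZ.} Both regions lie in $\re z\geq1/2$, as used in Step 3, and $\im E>0$ in both. Let $\Delta=\re E-E_0$. From \eqref{flow} and $dE_0/dT=(a-E_0^2)/2$,
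\begin{align}
\frac{d\Delta}{dT}+\frac{\re E+E_0}{2}\,\Delta
=\frac{(\im E)^2}{2}+\re\frac{uB}{2z}>0 .
\end{align}
By \eqref{short}, $\Delta\to0$ as $T\to0$, and the integrating factor behaves as $T^2$ there. Therefore $\Delta>0$ for all $T>0$, which proves Result 2.

\section{Conclusion and outlook}
\label{S5}

We have expressed the tEE of the static qBTZ black hole through one explicit measure, and classified its real-time behavior for all masses and backreactions. For $M\geq0$ the tEE is smooth, its imaginary part grows without bound from the value $\pi c/6$, and backreaction raises the real part of the slab central charge. For $M<0$ there is a single transition, at \eqref{nuc}, from exact revivals to linear growth. The same classification applies to radial geodesics in Schwarzschild-$AdS_4$ with horizon curvature $-a$.

Several questions remain open. The constant $k$ is fixed by the equation $h_f=0$ and bounded by $0<k<3/2$, but we have not evaluated it. We have not compared the continued geodesic with other saddles of a replica path integral. This matters most in the periodic regime, because an exact revival is not expected of a correlator in a black hole state, and another saddle may take over before $T=P$. It would also be useful to include the remaining terms of the generalized entropy, which could change the coefficient of $\nu^{2/3}$, and to extend the analysis to charged and rotating solutions.

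\end{document}
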